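\documentclass[10pt]{article}
\usepackage{mathtools,amssymb,amsthm,fullpage,enumitem}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Var}{\textup{Var}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\pto}{\xrightarrow{p}}
\allowdisplaybreaks

\begin{document}

\title{\Large\textbf{Exact Conditions for Sharp Sensitivity Analysis via Quantile Balancing}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantile balancing estimates the range of treatment effects allowed by the marginal sensitivity model. The guarantees of Dorn and Guo assume strong overlap, a continuous outcome and well-behaved quantile estimates, and their confidence intervals are justified only for linear quantile models. We replace these assumptions by necessary and sufficient ones. Once some cell indicators are added to the constraints, the estimated range converges to the sharp bounds whenever the accompanying weighting analysis is consistent, and over bounded outcomes the converse holds. The outcome may be discrete and the quantile estimates may be wrong. With a logistic propensity score, the percentile bootstrap bound covers for every cross-fitted quantile learner if and only if the conditional quantile is almost surely unique. For bounded outcomes with regular densities, $K$-fold cross-fitting guarantees valid bounds exactly when $K=o(n)$, and valid coverage exactly when $K=o(\sqrt n)$.
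\end{abstract}

\noindent{\it Keywords:} marginal sensitivity model, partial identification, cross-fitting, percentile bootstrap

\section{Introduction}

An inverse propensity weighting (IPW) estimate of a treatment effect is only as credible as the claim that no confounder was missed. The marginal sensitivity model of Tan \cite{tan2006} weakens that claim by a chosen factor $\Lambda$, and Zhao, Small and Bhattacharya \cite{zsb} built a practical sensitivity analysis on it. Dorn and Guo \cite{dg} (hereafter DG) found the narrowest interval that the model allows and proposed \emph{quantile balancing} to estimate it. Their Theorem 3 says that the estimate is \emph{sharp} when the analyst's quantile regression is consistent, and \emph{valid} (too wide, if anything) when it is not.

That theorem asks for much more than the primary IPW analysis needs. DG conjectured that a modified procedure would handle discrete outcomes, and they left open whether their bootstrap interval covers when quantiles come from a nonlinear learner. This paper takes up two questions:
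\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item \emph{Sharpness}. What is needed for quantile balancing to converge to the identified interval?
\item \emph{Inference}. When can its confidence interval be trusted without knowing anything about the learner?
\end{enumerate}

Our first contribution shows that consistency of the primary analysis is all that sharpness requires (Theorem \ref{thm:sharp}). We add a slowly growing list of cell indicators to DG's constraints, which can only narrow their interval. The result is sharp whatever the quality of the quantile estimates. It needs no density, strong overlap, second moment or consistent propensity estimate. DG's unmodified interval is valid in the same generality, and is sharp for discrete outcomes too when its quantiles are consistent. This settles their conjecture.

Our second contribution is an exact account of what cross-fitting buys:
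\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item With boundedly many folds, the bootstrap bound covers for every learner if and only if the conditional quantile is almost surely unique (Theorem \ref{thm:inference}).
\item With $K$ folds and a regular outcome density, the bounds are valid for every learner if and only if $K=o(n)$. Coverage holds for every learner if and only if $K=o(\sqrt n)$ (Theorem \ref{thm:folds}).
\item Leave-one-out estimates can collapse the interval to a point, even when they are root-$n$ consistent.
\end{enumerate}

The closest earlier work is by Dorn, Guo and Kallus \cite{dgk}. Their doubly-valid/doubly-sharp estimator already allows discrete outcomes and black-box learners, and its Wald intervals tolerate inconsistent quantiles. It uses a third nuisance regression, assumes strong overlap and more than two moments, and is shown to be sharp when the quantiles are consistent. It is also robust to a wrong propensity model, which quantile balancing is not. Tan \cite{tan2024} expressed the bounds through weighted quantile regression and developed inference for linear working models. Ji, Lei and Spector \cite{jls} obtained learner-agnostic inference from duality in related partial identification problems. Balancing a growing family of functions to approach sharpness was proposed by Ishikawa and He \cite{ih}. To our knowledge, none of these works gives necessary conditions of the kind proved here.

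Our results have limits. Theorems \ref{thm:inference} and \ref{thm:folds} use a logistic propensity score, the case DG prove in detail. The sufficiency of $K=o(\sqrt n)$ is proved for bounded outcomes. We give no rate of convergence to the sharp bounds.

\subsection{Setting and background}

The data are $n$ independent copies of $(X,Y,Z)\sim P$, with covariates $X\in\R^d$, treatment $Z\in\{0,1\}$ and outcome $Y=Y(Z)$. Write $e(x)=P(Z=1\mid X=x)$, $\omega(x)=(1-e(x))/e(x)$, and $\E_n$ for the sample average. We focus on $\E[Y(1)]$ and return to treatment effects in Section \ref{sec:other}. Throughout,
\[
0<e(X)<1\ \text{ almost surely},\qquad \E[Z|Y|/e(X)]<\infty .
\]
Under the sensitivity model, the second requirement says just that $Y(1)$ is integrable.

The \emph{design} consists of $\{(X_i,Z_i)\}_{i\le n}$ and any random numbers drawn independently of the data. As in DG, the fitted propensities $\hat e_i\in(0,1]$ are functions of the design. Set
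\[
\hat\omega_i=Z_i\frac{1-\hat e_i}{\hat e_i},\qquad D=\E_n[Z/\hat e],\qquad
\hat\psi^0=\frac{\E_n[ZY/\hat e]}{D},\qquad N=\frac{(\sum_i Z_i/\hat e_i)^2}{\sum_i Z_i/\hat e_i^2}.
\]
Here $\hat\psi^0$ is the primary estimate and $N\le n$ is its effective sample size.

\section{The marginal sensitivity model and quantile balancing}

The model posits a variable $U$ such that $(Y(0),Y(1))$ is independent of $Z$ given $(X,U)$, and such that the odds of treatment given $(X,U)$ are within a factor $\Lambda\ge1$ of the odds given $X$. Put
\[
\tau=\frac{\Lambda}{\Lambda+1},\qquad \kappa=\Lambda-\Lambda^{-1},\qquad \rho(u)=u(\tau-\I\{u<0\}).
\]
Let $F(\cdot\mid x)$ be the distribution function of $Y$ given $X=x,Z=1$, and let $Q(x)$ be a $\tau$-quantile of it. By \cite[Theorem 1]{dg}, in the form given in \cite[Proposition 1]{tan2024}, the identified set for $\E[Y(1)]$ is an interval $[\psi^-,\psi^+]$ with
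\begin{equation}\label{eq:pop}
\psi^+=\psi^0+\kappa B,\qquad \psi^0=\E[ZY/e(X)],\qquad B=\E[Z\omega(X)\rho(Y-Q(X))].
\end{equation}
Statements about $\psi^-$ follow by changing the sign of $Y$, which exchanges the quantile levels $\tau$ and $1-\tau$.

For a subspace $V\subset\R^n$ containing the constant vector, define
\begin{equation}\label{eq:primal}
\hat\psi^+=\max_{\lambda\in[\Lambda^{-1},\Lambda]^n}\frac{\E_n[(Z+\hat\omega\lambda)Y]}{D}
\quad\text{subject to}\quad \E_n[\hat\omega(\lambda-1)v]=0\ \text{ for all }v\in V.
\end{equation}
The lower bound $\hat\psi^-$ is the corresponding minimum, and may use its own $V$. DG's estimator takes $V=\textup{span}\{1,\hat Q\}$, where $\hat Q_i$ estimates $Q(X_i)$. Since $\kappa\rho(u)$ is the maximum of $(\lambda-1)u$ over $\lambda\in[\Lambda^{-1},\Lambda]$, linear programming duality gives, as in \cite{dg,tan2024},
\begin{equation}\label{eq:dual}
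\hat\psi^+=\hat\psi^0+\kappa L_n/D,\qquad L_n=\min_{v\in V}\E_n[\hat\omega\rho(Y-v)].
\end{equation}
We call $\hat\psi^+$ \emph{valid} if $\hat\psi^+\ge\psi^+-o_P(1)$ and \emph{sharp} if $\hat\psi^+\pto\psi^+$.

DG prove validity under strong overlap, a uniformly consistent $\hat e$, a finite variance, and a bounded conditional density that is continuous and positive near the quantile. They also need $\hat Q$ to be linear in fixed features, or else cross-fitted with fitted values that are neither too large nor too close together (their Condition N). For sharpness they add consistency of $\hat Q$.

\section{Sharpness results}

\subsection{Sharpness from a consistent primary analysis}

Say that the weights are \emph{consistent for} a variable $Y'$ if $\E_n[ZY'/\hat e]\pto\E[ZY'/e(X)]$. Our first condition concerns only the primary analysis.

\begin{condition}\label{cond:A}\textup{\textbf{(Consistent weighting)}}\\
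The weights are consistent for \textup{(a)} every bounded variable $f(X,Y,\xi)$, where the $\xi_i$ are uniform and independent of each other and of everything else, and \textup{(b)} the variable $|Y|$.
\end{condition}

This holds whenever $\E_n[Z(1+|Y|)\,|1/\hat e-1/e(X)|]\pto0$. In particular, it holds for every $P$ when $e$ is known. It also admits weights that do not converge to $1/e$, such as those of one-nearest-neighbor matching; see Sharpnack \cite{sharpnack} for conditions.

The second condition describes how $V$ was computed. It places no restriction on its accuracy.

\begin{condition}\label{cond:B}\textup{\textbf{(Balanced vectors)}}\\
The design determines an integer $k\ge1$ and a partition of the sample into $K$ folds. For each fold $\mathcal F$, the restriction of $V$ to $\mathcal F$ lies in a subspace $W_{\mathcal F}\subset\R^{\mathcal F}$ of dimension at most $k$, which is a function of the design and the outcomes outside $\mathcal F$.
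\end{condition}

A \emph{cross-fitted learner} is any rule that computes $\hat Q_i$ from the design and the outcomes outside the fold of unit $i$. For such a learner DG's space has $k=2$. In-sample linear quantile regression is the case $K=1$.

Let $\Pi_0=\{\R^d\}$. For $j\ge1$, let $\Pi_j$ consist of the dyadic cubes of side $2^{-j}$ in $[-j,j)^d$, together with the complement of that box. The \emph{cell space} is spanned by the vectors $(\I\{X_i\in A\})_{i\le n}$, where $A$ ranges over the finest $\Pi_j$ having at most $N^{1/3}$ cells. We propose taking $V$ to be the cell space plus the span of a cross-fitted $\hat Q$. The computation (\ref{eq:dual}) is still one weighted quantile regression.

\begin{theorem}\label{thm:sharp}\textup{\textbf{(Sharpness and robustness)}}\\
Under Condition \ref{cond:A} we have $N\pto\infty$. Suppose also that Condition \ref{cond:B} holds with $kK/N\pto0$.
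\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\hat\psi^+$ is valid.
\item If $V$ contains the cell space, then $\hat\psi^+$ is sharp. If $V$ does not depend on $\Lambda$, the convergence is uniform over bounded sets of $\Lambda$.
\item If $V$ contains a vector $\hat Q$ with $\E_n[\hat\omega|\hat Q-Q(X)|]\pto0$, and the weights are consistent for $|Q(X)|$, then $\hat\psi^+$ is sharp.
\end{enumerate}
Conversely, fix $\Lambda>1$, the law of $(X,Z)$ and the rule producing $\hat e$, and let $V$ be the cell space.
\begin{enumerate}[label=\textup{(\roman*)},start=4,itemsep=0pt]
\item If $\hat\psi^+$ and $\hat\psi^-$ are sharp for every bounded outcome distribution, then Condition \ref{cond:A}\textup{(a)} holds.
\end{enumerate}
\end{theorem}

For our proposal $k\le N^{1/3}+2$, so the requirement on $kK$ is automatic when $K$ is fixed. Parts (i) and (iii) contain DG's Theorem 3. Indeed, their assumptions make the weights consistent for every integrable variable and make $N$ of order $n$.

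The reason no density is needed is that quantile loss is an integral of classification losses, one for each threshold $t$ \cite{ehm}. At threshold $t$, a vector $v$ matters only through the set $\{i:v_i>t\}$. These sets form a Vapnik--Chervonenkis (VC) class within each fold, however wild the entries of $\hat Q$ may be. They therefore cannot beat the best population classifier by much.

\subsection{The range of the sensitivity parameter}

The uniformity in Theorem \ref{thm:sharp}(ii) cannot be extended to any growing range of $\Lambda$, by any method.

\begin{proposition}\label{prop:range}\textup{\textbf{(No sharpness for growing $\Lambda$)}}\\
Let $\Lambda_n\to\infty$. No estimator $T_n$ satisfies $T_n-\psi^+(\Lambda_n)\pto0$ for every $P$ with $X$ uniform on $[0,1]$, $e\equiv1/2$ and $Y$ binary.
\end{proposition}

\section{Inference results}

DG's bootstrap refits the propensity score in each replicate and recomputes (\ref{eq:primal}). Each resampled unit keeps its original entries of $V$. Let $U_n(\alpha)$ be the $1-\alpha$ quantile of the replicates of $\hat\psi^+$, whose number tends to infinity. Fix $\Lambda>1$ and $\alpha\in(0,1)$. We say that $U_n(\alpha)$ \emph{covers} if
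\[
\liminf_{n\to\infty}\Pp\big(\psi^+\le U_n(\alpha)\big)\ge1-\alpha .
\]
In this section $k$ and $K$ are nonrandom.

\begin{condition}\label{cond:C}\textup{\textbf{(Primary inference)}}\\
$X$ is bounded with $\E[XX^\top]$ nonsingular. The propensity score is logistic in $X$ and is fitted by maximum likelihood. Also $\E[Y^2]<\infty$, and $\Var(Y\mid X,Z=1)>0$ with positive probability.
\end{condition}

\subsection{Coverage for arbitrary learners}

\begin{theorem}\label{thm:inference}\textup{\textbf{(Inference)}}\\
Under Condition \ref{cond:C}, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $F(\cdot\mid X)$ has a unique $\tau$-quantile almost surely.
\item $U_n(\alpha)$ covers for every $V$ satisfying Condition \ref{cond:B} with bounded $k$ and $K$.
\item $U_n(\alpha)$ covers for $V=\textup{span}\{1,\hat Q\}$ and every two-fold cross-fitted learner.
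\end{enumerate}
When \textup{(i)} fails, \textup{(iii)} fails for a learner whose output is always an exact conditional $\tau$-quantile.
\end{theorem}

The learner need not converge, be stable, or have any moments. If the $\tau$- and $(1-\tau)$-quantiles are both unique, a union bound shows that DG's two-sided interval contains $[\psi^-,\psi^+]$ with limiting probability at least $1-\alpha$. Their density condition implies uniqueness, so this extends their Theorem 4 to nonlinear learners and to discrete outcomes.

For a binary outcome, (i) says that $P(Y=1\mid X,Z=1)\ne1-\tau$ almost surely. In general (i) fails for at most countably many $\Lambda$. Indeed, the mean of the arctangent of the conditional $\tau$-quantile is monotone in $\tau$ and jumps at each failure. Bootstrap failure at points of nondifferentiability is a known phenomenon \cite{fs}. The counterexample here works through dependence between folds, and exists at every $P$ violating (i).

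\subsection{How many folds?}

DG report that leave-one-out estimates perform similarly to cross-fitted ones in simulations. They carry no such guarantee. Suppose $Y\sim\mathcal N(\mu,1)$ independently of $(X,Z)$. For a treated unit $i$, let $\hat Q_i$ be the mean outcome of the other treated units plus $\Phi^{-1}(\tau)$, where $\Phi$ is the normal distribution function. This estimate is correctly specified and root-$n$ consistent. But among treated units it is a decreasing affine function of $Y_i$. Hence $L_n=0$ in (\ref{eq:dual}), and the interval collapses to the IPW estimate for every $\Lambda$. A related leak affects leave-one-out evaluation of classifiers \cite{austin}.

The next result locates the exact boundaries between this example and fixed $K$.

\begin{condition}\label{cond:D}\textup{\textbf{(Regular density)}}\\
For some $b>0$, $F(\cdot\mid x)$ has a density $f(\cdot\mid x)$ such that \textup{(a)} $f\le1/b$, and \textup{(b)} $|Y|\le1/b$ and $f(y\mid x)\ge b$ whenever $|y-Q(x)|\le b$.
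\end{condition}

\begin{theorem}\label{thm:folds}\textup{\textbf{(Thresholds for the number of folds)}}\\
Assume Conditions \ref{cond:C} and \ref{cond:D}. Let $V=\textup{span}\{1,\hat Q\}$, with $K=K_n$ fixed folds whose sizes differ by at most one.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\hat\psi^+$ is valid for every cross-fitted learner if and only if $K=o(n)$.
\item $U_n(\alpha)$ covers for every cross-fitted learner if and only if $K=o(\sqrt n)$.
\end{enumerate}
Necessity in both parts holds without Condition \ref{cond:D}\textup{(b)}. More generally, under Conditions \ref{cond:C} and \ref{cond:D}, $U_n(\alpha)$ covers for every $V$ satisfying Condition \ref{cond:B} with $kK=o(\sqrt n)$.
\end{theorem}

The last statement applies to our proposal with cells. The obstruction behind necessity is that out-of-fold estimates can turn the single intercept in $V$ into $K$ separate intercepts. The learners in the necessity proofs depend on $P$. They show that no learner-free guarantee exists beyond these thresholds, although a particular learner may still do well.

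\subsection{Other estimands}\label{sec:other}

Exchanging the arms gives all our results for $\E[Y(0)]$. Theorem \ref{thm:sharp}(i)--(iii) and the sufficiency statements of Theorems \ref{thm:inference} and \ref{thm:folds} also hold for DG's bounds on the average treatment effect (ATE) and the effect on the treated (ATT). The conditions are then imposed on each reweighted arm, at the quantile level used there, and we assume $\E|Y|<\infty$. See Appendix \ref{app:other}.

\section{Conclusion}

As far as consistency is concerned, a sharp sensitivity analysis needs nothing that the primary weighting analysis did not already need. Coverage for arbitrary learners needs a unique quantile, and tolerates $o(\sqrt n)$ folds in the regular case. Two questions remain. One is whether Condition \ref{cond:D}(b) can allow unbounded outcomes. The other is whether some cross-fitted interval can cover at ties at no first-order cost elsewhere.

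\appendix

\section{Appendix: proofs}

Constants denoted by $C$ may change from line to line. All sums over units are restricted to treated units. Given the design, their outcomes are independent with distribution functions $F(\cdot\mid X_i)$. Every $\tau$-quantile satisfies
\begin{equation}\label{eq:Qbound}
|Q(x)|\le(1-\tau)^{-1}\E[|Y|\mid X=x,Z=1].
\end{equation}

\subsection{Supporting lemmas}

\begin{lemma}\label{lem:vc}
Let $W\subset\R^m$ be a subspace of dimension at most $k$, where $k\ge1$, and let $c\in\R^m$. Let $\mathcal A$ consist of the empty set and the sets $\{i:v_i>c_i\}$, $v\in W$. Then $|\mathcal A|\le(m+2)^k$. For independent centered variables $\zeta_i$,
\[
\E\max_{A\in\mathcal A}\Big|\sum_{i\in A}\zeta_i\Big|\le C\Big(k\sum_i\E\zeta_i^2\Big)^{1/2},
\]
where $C$ is universal.
\end{lemma}

\begin{proof}
The sets $\{i:v_i>c_i\}$ have VC dimension at most $k$ \cite[Theorem 4.2.1]{dudley}, so Sauer's lemma gives the count. For the inequality, symmetrize and condition on $\zeta$. Under the probability measure proportional to $\zeta_i^2$, the $L^2$ entropy of $\mathcal A$ at radius $\epsilon\le1$ is at most $Ck\log(2/\epsilon)$ \cite[Theorem 2.6.4]{vw}. Chaining \cite[Corollary 2.2.8]{vw} bounds the Rademacher average by $C\sqrt k\,\|\zeta\|_2$. Jensen's inequality finishes the proof.
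\end{proof}

\begin{lemma}\label{lem:dom}
Assume Condition \ref{cond:A}\textup{(a)}. Suppose the weights are consistent for a function $G\ge0$ of $(X,Y)$ with $\E[ZG/e]<\infty$. If $Y'$ is a function of $(X,Y)$ with $|Y'|\le C(1+G)$, then the weights are consistent for $Y'$, and $\E_n[\hat\omega Y']\pto\E[Z\omega Y']$.
\end{lemma}

\begin{proof}
For $T\ge1$, the variable $Y'\I\{G\le T\}$ is bounded, and the rest of $Y'$ is at most $2CG\I\{G>T\}$ in size. The weights are consistent for $G\I\{G>T\}=G-G\I\{G\le T\}$, and the limit tends to zero as $T\to\infty$. The last claim follows from $\hat\omega=Z/\hat e-Z$ and the law of large numbers.
\end{proof}

Define the bounded function
\[
r_T(x)=\int_{-T}^T\min\{\tau(1-F(t\mid x)),\,(1-\tau)F(t\mid x)\}\dd t .
\]

\begin{lemma}\label{lem:finite}
Assume Condition \ref{cond:B}, and let $p_i\ge0$ be functions of the design. For every $T>0$,
\[
\min_{v\in V}\sum_ip_i\rho(Y_i-v_i)\ge\sum_ip_ir_T(X_i)-S,
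\]
where $S\ge0$ and $\E[S\mid\textup{design}]\le CT(kK\sum_ip_i^2)^{1/2}$. Moreover, $r_T(x)\uparrow\E[\rho(Y-Q(x))\mid X=x,Z=1]$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We use the identity
\[
\rho(y-v)=\int_{\R}\big[\tau\I\{y>t\}+\I\{v>t\}(\I\{y\le t\}-\tau)\big]\dd t,
\]
whose integrand is nonnegative. Its conditional mean is $\tau(1-F(t\mid x))$ if $v\le t$ and $(1-\tau)F(t\mid x)$ if $v>t$. The choice $v=Q(x)$ attains the smaller value for almost every $t$, which proves the last claim.

Now restrict the integral to $[-T,T]$ and put $\zeta_i(t)=p_i(\I\{Y_i\le t\}-F(t\mid X_i))$. The stated inequality holds with
\[
S=\sum_{\mathcal F}\int_{-T}^T\Big(\Big|\sum_{i\in\mathcal F}\zeta_i(t)\Big|+\max_{v\in W_{\mathcal F}}\Big|\sum_{i\in\mathcal F:\,v_i>t}\zeta_i(t)\Big|\Big)\dd t .
\]
For each fold, condition on the design and the outcomes outside it. Lemma \ref{lem:vc} bounds the mean of that fold's term by $CT(k\sum_{i\in\mathcal F}p_i^2)^{1/2}$. Sum over folds and apply Cauchy--Schwarz.
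\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Taking $Y'=1$ gives $D\pto1$. Take $Y'$ to be an independent random sign. Given the design, $\E_n[ZY'/\hat e]$ is a Rademacher sum with variance $D^2/N$. By the Paley--Zygmund inequality, its square exceeds half this variance with probability at least $1/12$. Since the sum tends to zero, $N\pto\infty$. Lemma \ref{lem:dom} gives $\hat\psi^0\pto\psi^0$. By (\ref{eq:pop}) and (\ref{eq:dual}), it remains to compare $L_n$ with $B$.

\emph{Part (i).} Apply Lemma \ref{lem:finite} with $p_i=\hat\omega_i/n$, so that $\sum p_i^2\le D^2/N$. The conditional Markov inequality gives $S\pto0$. Hence $L_n\ge\E[Z\omega r_T(X)]-o_P(1)$ for every $T$. This expectation increases to $B$.

\emph{Part (ii).} By (\ref{eq:Qbound}), $Q$ is integrable under the finite measure $(1-e)\dd P_X$. The partitions $\Pi_j$ are nested and generate the Borel sets. So for any $\epsilon>0$ there is a function $q$, constant on the cells of some $\Pi_j$, with $\E[Z\omega|q(X)-Q(X)|]<\epsilon$. With probability tending to one, $V$ contains $(q(X_i))_{i\le n}$. Since $\rho$ is $1$-Lipschitz, Lemma \ref{lem:dom} gives
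\[
L_n\le\E_n[\hat\omega\rho(Y-q(X))]\pto\E[Z\omega\rho(Y-q(X))]\le B+\epsilon .
\]
Together with (i), this proves sharpness. For fixed $V$, $\hat\psi^+$ is nondecreasing in $\Lambda$. Also $B$ is a finite infimum of affine functions of $\tau\in(0,1)$, so $\psi^+$ is continuous in $\Lambda$. Convergence on finite grids therefore gives uniform convergence on bounded sets.

\emph{Part (iii).} We have $L_n\le\E_n[\hat\omega\rho(Y-Q(X))]+\E_n[\hat\omega|\hat Q-Q(X)|]$. The right side tends to $B$ by Lemma \ref{lem:dom} with $G=|Y|+|Q(X)|$.

\emph{Part (iv).} Put $a_i=Z_i/(nD\hat e_i)$, so that $\sum a_i=1$. The law of the design does not depend on the outcome distribution, so we may test with several outcomes.

First let $Y=g(X)$ with $g$ bounded. Then $\psi^-=\psi^+=\E g(X)$. Since $\hat\psi^-\le\hat\psi^0\le\hat\psi^+$, we get $\sum a_ig(X_i)\pto\E g(X)$.

Next let $Y$ be an independent random sign, and let $i^*$ maximize $a_i$. Changing the sign of $Y_{i^*}$ preserves the law of the data. The feasible set in (\ref{eq:primal}) does not involve $Y$, and the coefficient of $Y_{i^*}$ is always at least $a_{i^*}/\Lambda$. So the change moves $\hat\psi^+$ by at least $2a_{i^*}/\Lambda$. Both versions tend to $\psi^+$, whence $1/N=\sum a_i^2\le a_{i^*}\pto0$. The first step and the conditional Chebyshev inequality now give $\sum a_iY_i'\pto\E[ZY'/e]$ for every bounded $Y'$.

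It remains to show $D\pto1$. Keep the sign outcome and put $p_i=\hat\omega_i/(nD)\le a_i$. Here $r_1\equiv1-\tau$. Lemma \ref{lem:finite} and the choice $v\equiv1$ give matching bounds, so $L_n/D=(1-\tau)\sum p_i+o_P(1)$. Also $\hat\psi^0\pto0=\psi^0$ and $B=(1-\tau)P(Z=0)$. As $\kappa>0$, sharpness forces $\sum p_i\pto P(Z=0)$. But $\sum p_i=1-\E_n[Z]/D$, so $D\pto1$. \qed

\subsection{Proof of Proposition \ref{prop:range}}

The argument is a diagonal construction of the kind used for slow-rate theorems \cite[Chapter 7]{dgl}. Set the control outcomes to zero and let $P_\mu$ be the law with $P(Y=1\mid X,Z=1)=\mu(X)$. By (\ref{eq:pop}),
\[
\psi^+(\Lambda)=\E\mu(X)+\tfrac12\E\min\{(\Lambda-1)\mu(X),(1-\Lambda^{-1})(1-\mu(X))\}.
\]
As $\Lambda\to\infty$ this tends to $\theta(\mu)=\tfrac12\E\mu(X)+\tfrac12P(\mu(X)>0)$. Suppose that $T_n\pto\theta(\mu)$ for every $\mu$.

Start from $A_0=\emptyset$ and $n_0=1$. At stage $l$, set $\eta_l=2^{-l}/(8n_{l-1})$. Let $\mu'$ equal $1$ on $A_{l-1}$ and $\eta_l$ elsewhere. Since $\theta(\mu')\ge1/2$, some $n_l>n_{l-1}$ has $P_{\mu'}(T_{n_l}>1/4)\ge7/8$.

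Cut $[0,1]$ into $R$ equal intervals. In each, viewed as a circle, place an independent uniformly rotated arc of relative length $\eta_l$. Let $A_l$ be the union of $A_{l-1}$ and these arcs. When the $n_l$ covariates fall in distinct intervals, the outcomes drawn with $\mu=\I_{A_l}$, averaged over the rotations, have the same conditional law as under $\mu'$. This fails with probability at most $n_l^2/R$. So for large $R$, some choice of arcs gives $P_{\I_{A_l}}(T_{n_l}>1/4)\ge3/4$. Fix that choice.

The set $A=\bigcup_lA_l$ has measure at most $1/8$, so $\theta(\I_A)\le1/8$. Also $A\setminus A_l$ has measure at most $1/(8n_l)$. Hence $P_{\I_A}(T_{n_l}>1/4)\ge5/8$ for every $l$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:inference}}

\subsubsection{The oracle estimator}

Let $M_i$ be the number of times unit $i$ is resampled. Mark bootstrap quantities with a star, and put $w_i=M_i\hat\omega_i^*$. Define
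\[
R(v)=\frac{\E_n[ZY/\hat e+\kappa\hat\omega\rho(Y-v)]}{D},\qquad
R^*(v)=\frac{\E_n[MZY/\hat e^*+\kappa w\rho(Y-v)]}{D^*}.
\]
By (\ref{eq:dual}), $\hat\psi^+=\min_VR$ and $\hat\psi^{+*}=\min_VR^*$.

Let $q$ be a fixed version of the conditional $\tau$-quantile, possibly depending also on an independent label attached to each unit. It is square integrable on $\{Z=1\}$ by (\ref{eq:Qbound}). The fitted odds are $\exp(-\hat\theta^\top X)$ with $X$ bounded. A Taylor expansion in $\hat\theta$, and the usual expansion of the logistic estimator and its bootstrap version \cite[Chapter 10]{kosorok}, give
\begin{gather*}
R(q)=\psi^++\E_n[\varphi_q]+o_P(n^{-1/2}),\qquad R^*(q)=\psi^++\E_n[M\varphi_q]+o_P(n^{-1/2}),\\
\varphi_q=\frac{Z(Y-\psi^+)}{e(X)}+\kappa Z\omega(X)\rho(Y-q)+\beta^\top X(Z-e(X)).
\end{gather*}
The vector $\beta$ depends on $q$ only through $\E[\rho(Y-q)\mid X,Z=1]$, so it is the same for all versions. For $Z=1$, $\varphi_q$ is strictly increasing in $Y$. Hence $\sigma_q^2=\Var(\varphi_q)>0$.

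Write $z=\Phi^{-1}(1-\alpha)$. By the bootstrap central limit theorem, the $1-\alpha$ quantile of the replicates of $R^*(q)$ is
\begin{equation}\label{eq:oracle}
\tilde U(q)=\psi^++\E_n[\varphi_q]+n^{-1/2}\sigma_qz+o_P(n^{-1/2}).
\end{equation}
Thus $\Pp(\psi^+\le\tilde U(q))\to1-\alpha$. An inequality between $\hat\psi^{+*}$ and $R^*(q)$ that holds with probability tending to one holds in all but an $o_P(1)$ fraction of replicates. The limit law of the replicates is normal, so such an inequality passes to their quantiles up to $o_P(n^{-1/2})$.

Put $\varepsilon_i=Y_i-Q(X_i)$ and
\[
\Delta_{\mathcal F}=\sup_{v\in W_{\mathcal F}}\sum_{i\in\mathcal F}w_i\{\rho(\varepsilon_i)-\rho(Y_i-v_i)\}.
\]
Then $\hat\psi^{+*}\ge R^*(Q)-\kappa(nD^*)^{-1}\sum_{\mathcal F}\Delta_{\mathcal F}$, and $D^*\pto1$. Coverage therefore follows from
\begin{equation}\label{eq:goal}
\sum_{\mathcal F}\Delta_{\mathcal F}\le o_P(\sqrt n).
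\end{equation}
For some $c$, the event that $\hat\omega_i^*\in[1/c,c]$ for all treated $i$ has probability tending to one. It is determined by the design and the counts. All bounds on $\Delta_{\mathcal F}$ below are taken on this event.

\subsubsection{Sufficiency: (i) implies (ii)}

Fix a fold. Condition on the design, the counts and the outcomes outside the fold. Let $m(x)=1+\E[|\varepsilon|\mid X=x,Z=1]$, so that $\E[Zm(X)^2]<\infty$. Rescale by setting
\[
\eta_i=\frac{\varepsilon_i}{m(X_i)},\qquad u_i=\frac{v_i-Q(X_i)}{m(X_i)},\qquad a_i=w_im(X_i).
\]
Then $\E|\eta_i|\le1$, and the summand of $\Delta_{\mathcal F}$ is $a_i\{\rho(\eta_i)-\rho(\eta_i-u_i)\}$. We bound the contribution of units with $u_i>0$. The others are handled by changing signs and exchanging $\tau$ with $1-\tau$.

For $t>0$ put $\gamma_i(t)=\Pp(\eta_i\le t)-\tau$ and $\zeta_i(t)=\I\{\eta_i>t\}-\Pp(\eta_i>t)$. Uniqueness of the quantile gives $\gamma_i(t)>0$. For $u>0$,
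\[
\rho(\eta_i)-\rho(\eta_i-u)=\int_0^u(\I\{\eta_i>t\}-(1-\tau))\dd t=\int_0^u(\zeta_i(t)-\gamma_i(t))\dd t .
\]
Take $T\ge3/(1-\tau)$. Then $\int_0^T\gamma_i\ge(1-\tau)T-1\ge2$. The part of the integral beyond $T$ is at most $(\eta_i-T)_+$, whose mean is at most one. Spending half of the drift $\gamma_i$ to center that part, we get
\begin{equation}\label{eq:split}
\rho(\eta_i)-\rho(\eta_i-u)\le\int_0^T\I\{u>t\}\big(\zeta_i(t)-\tfrac12\gamma_i(t)\big)\dd t
+\I\{u>T\}\big((\eta_i-T)_+-\E(\eta_i-T)_+\big).
\end{equation}
For each $t$, the sets $\{i:u_i>t\}$ lie in a class $\mathcal A_t$ of the form in Lemma \ref{lem:vc}.

Consider the last term of (\ref{eq:split}), multiplied by $a_i$, summed and maximized over $\mathcal A_T$. By Lemma \ref{lem:vc}, Jensen's inequality and $\E M_i^2\le2$, its unconditional mean is at most
\begin{equation}\label{eq:tail}
C\sqrt n\,\big(\E[Z(|\varepsilon|-Tm(X))_+^2]\big)^{1/2}.
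\end{equation}

For the integral, fix $t$. As in margin arguments for classification \cite{mn}, we separate the units by their drift. Call $i$ \emph{good} if $\gamma_i(t)\ge n^{-1/8}$ and $M_im(X_i)\le n^{1/8}$. Put $s=4n^{-1/4}/c$. Good units have $sa_i\le4\gamma_i(t)$, so Hoeffding's lemma gives
\[
\E\exp\{sa_i(\zeta_i(t)-\gamma_i(t)/2)\}\le\exp\{s^2a_i^2/8-sa_i\gamma_i(t)/2\}\le1 .
\]
The maximum over $\mathcal A_t$ of the sum over good units thus has mean at most $s^{-1}k\log(n+2)=o(\sqrt n)$, uniformly in $t$.

For the remaining units, drop the drift and use Lemma \ref{lem:vc}. The unconditional mean of the maximum is at most $C\sqrt{n\,b_n(t)}$, where
\[
b_n(t)=\E[Z_1M_1^2m(X_1)^2\I\{\text{unit 1 is not good}\}].
\]
The count $M_1$ is independent of the data and has a bounded third moment. Since $\gamma_1(t)>0$, dominated convergence shows that $b_n(t)\to0$. Also $b_n$ is uniformly bounded. The integral over $(0,T)$ therefore contributes $o(\sqrt n)$ in mean.

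Let $n\to\infty$ and then $T\to\infty$ in (\ref{eq:tail}). As $K$ is bounded, this proves (\ref{eq:goal}). Clearly (ii) implies (iii).

\subsubsection{Necessity: (iii) implies (i)}

Let $Q$ and $\bar Q$ be the smallest and largest conditional $\tau$-quantiles, and suppose $Q(X)<\bar Q(X)$ with positive probability. Put $Q^\delta=Q+\delta(\bar Q-Q)$ for $\delta\in[0,1]$, and abbreviate $\varphi_\delta=\varphi_{Q^\delta}$ and $\sigma_\delta=\sigma_{Q^\delta}$. There is no conditional mass strictly between $Q$ and $\bar Q$. Hence
\[
\varphi_\delta=\varphi_0+\delta\kappa Z\omega(X)(\bar Q(X)-Q(X))(\I\{Y\le Q(X)\}-\tau).
\]
So $\sigma_\delta^2$ is a strictly convex quadratic in $\delta$. Fix $\delta\in\{1/2,1\}$ with $\sigma_\delta\ne\sigma_0$.

Assign units to folds 1 and 2 by fair coin flips. For $g\in\{0,\delta\}$, let $q_g$ equal $Q^g$ on fold 1 and $Q$ on fold 2. Put
\[
S_{1,g}=n^{-1/2}\sum_{\text{fold 1}}\varphi_g,\qquad S_2=n^{-1/2}\sum_{\text{fold 2}}\varphi_0,\qquad s_g^2=(\sigma_g^2+\sigma_0^2)/2,
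\]
where these two sums include control units. The pair $(S_{1,g},S_2)$ converges to independent centered normals with variances $\sigma_g^2/2$ and $\sigma_0^2/2$. Call the second limit $S$. By (\ref{eq:oracle}),
\[
\sqrt n(\tilde U(q_g)-\psi^+)=S_{1,g}+S_2+zs_g+o_P(1).
\]
In the limit, the probability that this is negative given $S=s$ is $h_g(s)=\Phi(-\sqrt2(s+zs_g)/\sigma_g)$. Both $h_0(S)$ and $h_\delta(S)$ have mean $\alpha$. Because $\sigma_\delta\ne\sigma_0$, the two functions cross at exactly one point.

Let $\hat g$ maximize $h_g(S_2)$, and take $\hat Q=q_{\hat g}$. This learner is cross-fitted, since fold 1 uses only fold 2 and fold 2 uses no data. As $\hat Q\in V$, every replicate has $\hat\psi^{+*}\le R^*(q_{\hat g})$. Therefore
\[
\liminf_n\Pp(U_n(\alpha)<\psi^+)\ge\E\max\{h_0(S),h_\delta(S)\}>\alpha . \tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:folds}}

\subsubsection{Sufficiency}

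Condition \ref{cond:C} implies Condition \ref{cond:A} and $n/N=O_P(1)$. So sufficiency in (i) follows from Theorem \ref{thm:sharp}(i). For coverage we show that each $\Delta_{\mathcal F}$ is bounded by a nonnegative variable with mean at most $Ck$. This gives (\ref{eq:goal}) when $kK=o(\sqrt n)$.

Fix a fold, and condition on the design and the outcomes outside it. Adding the vector $(Q(X_i))$ to $W_{\mathcal F}$ only increases $\Delta_{\mathcal F}$. We may thus assume that $u=v-Q$ ranges over a subspace of dimension at most $k+1$, so that $\Delta_{\mathcal F}\ge0$.

Put $\ell_i(u)=\rho(\varepsilon_i-u)-\rho(\varepsilon_i)$ and $H(u)=\sqrt{1+u^2}-1$. The function $\ell_i$ is convex, with $|\ell_i(u)|\le|u|$ and mean $\int_0^u(F(Q(X_i)+t\mid X_i)-\tau)\dd t$. Condition \ref{cond:D} gives positive constants such that
\begin{equation}\label{eq:huber}
c_1H(u)\le\E\ell_i(u)\le c_2H(u)\ \text{ for all }u,\qquad \ell_i(u)\ge c_3|u|\ \text{ for }|u|>u_0 .
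\end{equation}

\emph{Step 1: Poisson counts.} By splitting one fold if necessary, assume $|\mathcal F|\le\lceil n/2\rceil$. The counts $(M_i)_{i\in\mathcal F}$ have a bounded density with respect to independent Poisson$(1)$ counts. Indeed, the density is a point probability of Poisson$(n-|\mathcal F|)$ divided by $\Pp(\text{Poisson}(n)=n)$, which is bounded by Stirling's formula.

For each value of these counts, replace $(\hat\omega_i^*)_{i\in\mathcal F}$ by a vector in $[1/c,c]^{\mathcal F}$ maximizing the conditional mean of $\Delta_{\mathcal F}$. It then suffices to treat independent Poisson counts and weights $w_i\in[M_i/c,cM_i]$ that are functions of those counts.

Condition also on the set $J$ of treated units in $\mathcal F$ with $M_i\ge1$. On $J$ the counts are independent zero-truncated Poisson variables. Let $W$ be the restriction of our subspace to $J$, of dimension $k'\le k+1$. We may assume $k'\ge1$. For $u\in W$ define the convex functions
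\[
G(u)=\sum_{i\in J}w_i\ell_i(u_i),\qquad \bar H(u)=\sum_{i\in J}H(u_i),
\]
so that $\Delta_{\mathcal F}=-\min_WG$.

\emph{Step 2: an exponential bound.} There are constants $s,a>0$ such that
\begin{equation}\label{eq:exp}
\E e^{-sG(u)}\le e^{-a\bar H(u)}\quad\text{for all }u\in W.
\end{equation}
Given the counts, the expectation factors over $i$. If $|u_i|>u_0$, then (\ref{eq:huber}) bounds the factor by $\exp(-sc_3H(u_i)/c)$. If $|u_i|\le u_0$, the inequality $e^{-x}\le1-x+x^2e^{|x|}/2$ bounds it by
\[
1-sc_1H(u_i)/c+\tfrac12s^2c^2M_i^2u_i^2e^{scM_iu_0}.
\]
This depends on the counts only through $M_i$, which has all exponential moments. Also $u_i^2\le CH(u_i)$ in this range. For small $s$ its mean is at most $1-aH(u_i)$. Multiplying proves (\ref{eq:exp}).

\emph{Step 3: a volume comparison.} Integrals are with respect to Lebesgue measure on $W$. Let $I=\int e^{-a\bar H}$, and let $\nu$ be the probability measure with density $e^{-a\bar H}/I$. Let $\hat u$ minimize $G$; it exists because $G$ is piecewise linear and bounded below. Convexity gives $G((\hat u+u)/2)\le(G(u)-\Delta_{\mathcal F})/2$. Changing variables, and then using $e^{-a\bar H}\le1$ and Jensen's inequality,
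\[
\int e^{-sG}\ \ge\ 2^{-k'}e^{s\Delta_{\mathcal F}/2}\int e^{-sG/2}\ \ge\ 2^{-k'}e^{s\Delta_{\mathcal F}/2}\,I\exp\Big(-\frac s2\int G\dd\nu\Big).
\]
Take logarithms and expectations. By (\ref{eq:exp}), $\E\log(I^{-1}\int e^{-sG})\le0$. By (\ref{eq:huber}), $\E G(u)\le C\bar H(u)$. Hence
\[
\frac s2\,\E\Delta_{\mathcal F}\le k'\log2+C\int\bar H\dd\nu .
\]
Finally, $\bar H(u/2)\le\bar H(u)/2$, so
\[
\exp\Big(\frac a2\int\bar H\dd\nu\Big)\le I^{-1}\int e^{-a\bar H(u)/2}\dd u\le I^{-1}\int e^{-a\bar H(u/2)}\dd u=2^{k'} .
\]
Thus $\E\Delta_{\mathcal F}\le Ck$, as claimed.

\subsubsection{Necessity}

We use only Conditions \ref{cond:C} and \ref{cond:D}(a), and work along a subsequence with $K\ge\gamma\sqrt n$ for some $\gamma>0$. For a small constant $\eta>0$, put
\[
t_{\mathcal F}=\frac{\eta}{\sqrt{|\mathcal F|}},\qquad
A_{\mathcal F}=\sum_{i\in\mathcal F}Z_i\omega(X_i)\{\rho(\varepsilon_i)-\rho(\varepsilon_i-t_{\mathcal F})\},\qquad
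T_{\mathcal F}=t_{\mathcal F}\I\{A_{\mathcal F}>0\}.
\]
For $i\in\mathcal F$ define
\[
\hat Q_i=Q(X_i)-\sum_{\mathcal F'\ne\mathcal F}T_{\mathcal F'} .
\]
This learner is cross-fitted. Adding the constant $\sum_{\mathcal F'}T_{\mathcal F'}$ shows that $V$ contains the vector $\bar v$ with $\bar v_i=Q(X_i)+T_{\mathcal F}$ for $i\in\mathcal F$.

We have
\[
A_{\mathcal F}=\eta S_{\mathcal F}-\sum_{i\in\mathcal F}Z_i\omega(X_i)\int_0^{t_{\mathcal F}}\I\{0<\varepsilon_i\le t\}\dd t,\qquad
S_{\mathcal F}=\frac{1}{\sqrt{|\mathcal F|}}\sum_{i\in\mathcal F}Z_i\omega(X_i)(\tau-\I\{\varepsilon_i\le0\}).
\]
The variable $S_{\mathcal F}$ is a normalized sum of bounded, centered, nondegenerate i.i.d.\ terms. Its variance is constant and its fourth moment is bounded. H\"older's inequality gives $\E(S_{\mathcal F})_+=\E|S_{\mathcal F}|/2\ge c_4>0$ for every fold size. The subtracted term is nonnegative, with mean at most $C\eta^2$ by the density bound. For small $\eta$, therefore, $\E(A_{\mathcal F})_+\ge c_5>0$.

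The variables $(A_{\mathcal F})_+\le\eta|S_{\mathcal F}|$ are independent with bounded variances. Put $d_i=\rho(\varepsilon_i)-\rho(Y_i-\bar v_i)$. Since $K\to\infty$, Chebyshev's inequality gives, with probability tending to one,
\[
\E_n[Z\omega(X)d]=\frac1n\sum_{\mathcal F}(A_{\mathcal F})_+\ge\frac{c_5K}{2n}.
\]

Now $|d_i|\le C\sqrt{K/n}$. The fitted odds, in the sample and in the bootstrap, differ from $\omega(X_i)$ by $O_P(n^{-1/2})$ uniformly in $i$. Also $\E_n[(M-1)Z\omega d]$ has conditional mean zero and conditional variance at most $CK/n^2$. So replacing $Z\omega$ by $\hat\omega$ or by $w$ changes the last display by $O_P(\sqrt K/n)=o_P(K/n)$. For some $c_6>0$, with probability tending to one,
\[
\hat\psi^+\le R(\bar v)\le R(Q)-c_6K/n,\qquad \hat\psi^{+*}\le R^*(\bar v)\le R^*(Q)-c_6K/n .
\]
If $K\ne o(n)$, choose the subsequence with $K/n$ bounded below. The first inequality then contradicts validity. If $K\ne o(\sqrt n)$, the second inequality and (\ref{eq:oracle}) bound the limiting coverage along the subsequence by $\Phi(z-c_6\gamma/\sigma_Q)<1-\alpha$. \qed

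\subsection{The ATE and the ATT}\label{app:other}

The sharp upper bound on the ATE is the upper bound on $\E[Y(1)]$ minus the lower bound on $\E[Y(0)]$ \cite[Theorem 2]{dg}. The estimated bound is formed the same way.

For the ATT, put $\hat\omega_0=(1-Z)\hat e/(1-\hat e)$, and let $L_n^0$ be the minimum over $V$ of the $\hat\omega_0$-weighted quantile loss at level $1-\tau$. By duality, DG's upper bound is
\[
\frac{\E_n[ZY]}{\E_n[Z]}-\frac{\E_n[\hat\omega_0Y]-\kappa L_n^0}{\E_n[\hat\omega_0]} .
\]
The sharp bound is its population analogue \cite[Corollary 2]{dg}.

In both cases, the upper bound is a primary estimate plus positive multiples of one or two minimized losses. The comparisons of $L_n$ with $B$ in the proof of Theorem \ref{thm:sharp} apply to each loss, and so does (\ref{eq:goal}). The oracle estimator is again a smooth function of the logistic estimate and of square-integrable sample averages. Its influence function is strictly monotone in $Y$ within each reweighted arm, so it has positive variance and (\ref{eq:oracle}) holds. The same conclusions follow, and lower bounds are symmetric.

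\end{document}
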